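\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\Aff{{\mathbb A}}
\def\Ga{{\mathbb G}_a}
\def\OO{{\mathcal O}}
\def\Die{Dieudonn\'e }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\renewcommand\phi{\varphi}

\begin{document}
\title[Unirational Calabi--Yau varieties]{Unirational Calabi--Yau varieties of Kummer type}
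\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that unirational Calabi--Yau varieties exist in every dimension $n\geq 2$ and in every positive characteristic. More precisely, we extend the Shioda theorem on Kummer surfaces to the Cynk--Hulek varieties: such a variety is unirational if and only if its height is infinite. The same criterion holds for Calabi--Yau quotients of abelian threefolds by tame groups that fix the origin, except that for the group $S_3$ we obtain only uniruledness.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $p>0$. A variety $X$ is \emph{unirational} if there is a dominant rational map from a projective space to $X$. It is \emph{uniruled} if there is a dominant generically finite rational map $U\times\PP^1\dashrightarrow X$. These maps may be inseparable. A \emph{Calabi--Yau variety} is a smooth projective variety $X$ of dimension $n\geq 2$ with trivial canonical bundle such that $H^i(X,\OO_X)=0$ for $0<i<n$. Its \emph{height} is the height of the Artin--Mazur formal group; it is infinite if and only if $H^n(X,W\OO_X)\otimes\QQ=0$~\cite{AM}.

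A uniruled Calabi--Yau variety has infinite height~\cite{Hi}. For $K3$ surfaces, a conjecture of Artin, Rudakov, Shafarevich, and Shioda predicts that, conversely, infinite height implies unirationality. The first examples that cover all odd characteristics come from the following result.

\begin{thm}\cite[Theorem 1.1]{Sh77}\label{Shioda}
Let $p>2$. The Kummer surface of an abelian surface $A$ is unirational if and only if $A$ is supersingular.
\end{thm}

Katsura extended this theorem to generalized Kummer surfaces~\cite{Ka}, and Rudakov and Shafarevich proved the conjecture for $p=2$~\cite{RS}. The general argument of~\cite{Li} has a gap~\cite{BL}. Recently Zou proved the conjecture for all $K3$ surfaces of Artin invariant at most $9$~\cite{Zou}.

Much less is known for $n\geq 3$. The Fermat hypersurface of degree $n+2$ in $\PP^{n+1}$ is unirational when $-1$ is a power of $p$ modulo $n+2$ (see~\cite{Sh74,SK}). There are also unirational threefolds in small characteristic, such as the non-liftable examples of Hirokado and Schr\"oer for $p=3$~\cite{Hi,Sch,Qu}. Each of these constructions imposes a condition on $p$. To our knowledge, it was not known for any $n\geq 3$ whether unirational Calabi--Yau varieties of dimension $n$ exist in all characteristics. In this paper we answer this question by proving an analog of Theorem~\ref{Shioda} in every dimension.

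Let $\ell\in\{2,3\}$ be different from $p$. Let $E_1,\dots,E_n$ be elliptic curves with an action of $\mu_\ell$ that fixes the origin and is tautological on the tangent space. The kernel $G_{n,\ell}$ of the product map $\mu_\ell^n\to\mu_\ell$ acts on $E_1\times\dots\times E_n$, and the quotient has a resolution which is a Calabi--Yau variety (see~\cite{CH} and Proposition~\ref{resolution}). We call it a \emph{Cynk--Hulek variety}. If $\ell=2$, then for $n=2$ this is a Kummer surface, and for $n=3$ it is a Borcea--Voisin threefold~\cite{Bor,Vo}.

\begin{thm}\label{main1}
Let $X$ be a Cynk--Hulek variety of dimension $n\geq 2$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is unirational;
\item $X$ is uniruled;
\item the height of $X$ is infinite;
\item at least two of the curves $E_1,\dots,E_n$ are supersingular.
\end{enumerate}
\end{thm}

\begin{corollary}\label{existence}
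For every prime $p$ and every $n\geq 2$ there exists a unirational Calabi--Yau variety of dimension $n$ over $\overline{\FF}_p$.
\end{corollary}

The plan of the paper is as follows. In Section~\ref{rigid_sec} we dominate a supersingular abelian variety, equivariantly for a given group, by a power of an Artin--Schreier curve. In Section~\ref{quot_sec} we show that a quotient of this power is fibered in forms of the additive group. This gives our main tool.

\begin{deff}
A prime $\ell$ is \emph{admissible} if it divides $p^a+1$ for some $a\geq 1$.
\end{deff}

For example, $2$ is admissible for every odd $p$. A prime $\ell\in\{3,5\}$ different from $p$ is admissible if and only if $p\not\equiv 1\pmod\ell$.

\begin{thm}\label{key}
Let $G$ be a finite abelian group of order prime to $p$. Let $G$ act on a supersingular abelian variety $B$, fixing the origin, and on a quasi-projective variety $Y$. Assume that some $h\in G$ of admissible prime order acts trivially on $Y$ and has finitely many fixed points on $B$. If $Y/G$ is unirational, then $(B\times Y)/G$ is unirational.
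\end{thm}

There is no condition on $Y$ itself, which may be ordinary or of general type. Theorem~\ref{Shioda} is the case where $B$ is a surface, $Y$ is a point, and $G=\{\pm1\}$.

Section~\ref{slope_sec} contains the obstruction to uniruledness, and in Section~\ref{CH_sec} we prove Theorem~\ref{main1}. In the last section we treat quotients of abelian threefolds by groups that need not be commutative.

\begin{thm}\label{main2}
Let $A$ be an abelian threefold, and let $G$ be a finite group of automorphisms of $A$ that fix the origin. Assume that the order of $G$ is prime to $p$, that $G$ acts trivially on $H^0(A,\Omega^3_A)$, and that $A^G$ is finite.
\begin{enumerate}
\item The quotient $A/G$ is uniruled if and only if the $p$-rank of $A$ is at most $1$.
\item If $G\not\cong S_3$, then $A/G$ is unirational if and only if the $p$-rank of $A$ is at most $1$.
\end{enumerate}
\end{thm}

Under these assumptions $A/G$ is a singular Calabi--Yau threefold, and the condition on the $p$-rank means that $H^3(A/G,W\OO)\otimes\QQ=0$ (see Lemma~\ref{Witt} and Remark~\ref{polygons}). We do not know whether part (2) holds for $G\cong S_3$.

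\section{Preliminaries}
\subsection{Notation}
Let $A$ be an abelian variety of dimension $n$. All actions on abelian varieties fix the origin. A finite group is \emph{tame} if its order is prime to $p$.
\begin{align*}
T(A):&\text{ the tangent space of $A$ at the origin};\\
V_\lambda(A):&\text{ the rational Tate module of $A$ at a prime $\lambda\neq p$};\\
M(A):&\text{ the contravariant \Die module of $A$};\\
\nu(A):&\text{ the sum of the $n$ smallest of the $2n$ slopes of $M(A)$};\\
A_g:&\text{ the image of $1-g$, where $g$ is an automorphism of $A$};\\
(A^g)^\circ:&\text{ the identity component of the fixed scheme of $g$}.
\end{align*}

\subsection{Finite group actions on abelian varieties}
Let a tame group $G$ act on $A$. The fixed scheme $A^G$ is smooth, and its tangent space at the origin is $T(A)^G$. Hence $A^G$ is finite if and only if $T(A)^G=0$, and a faithful action on $A$ is faithful on $T(A)$.

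\begin{lemma}\label{split}
Let $g\in G$. The sum map $A_g\times(A^g)^\circ\to A$ is an isogeny, and it is equivariant for the normalizer of $\langle g\rangle$. Moreover, $T(A_g)=(1-g)T(A)$, and $g$ has finitely many fixed points on $A_g$.
\end{lemma}
\begin{proof}
The space $T(A_g)$ contains $(1-g)T(A)$, and both have dimension $n-\dim T(A)^g$. Since $g$ is semisimple on $T(A)$, we get $T(A)=T(A_g)\oplus T(A)^g$. The lemma follows.
\end{proof}

Let $h$ be an automorphism of $A$ of prime order $\ell\neq p$. As in~\cite{Ry}, we say that $h$ is \emph{rigid} if it has finitely many fixed points. In this case $1+h+\dots+h^{\ell-1}=0$, so $h$ defines a homomorphism $\QQ(\zeta_\ell)\to\End(A)\otimes\QQ$. The characteristic polynomial of $h$ on $V_\lambda(A)$ and on $M(A)$ has integer coefficients, hence is a power of the cyclotomic polynomial. In particular, $\ell-1$ divides $2n$, and $V_\lambda(A)$ is a free module over $\QQ(\zeta_\ell)\otimes\QQ_\lambda$; see also~\cite[Lemma 3.6]{Ry}.

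\subsection{\Die modules}
The module $M=M(A)$ is free of rank $2n$ over $W(k)$, and $M/FM$ is canonically dual to $T(A)$. Recall that $A$ is \emph{supersingular} if all slopes of $M$ are $1/2$. Equivalently, $A$ is isogenous to a power of a supersingular elliptic curve~\cite[Theorem 4.2]{Oort}. If $n\leq 2$, this happens if and only if the $p$-rank of $A$ is zero.

An automorphism of order $r$ prime to $p$ gives a decomposition $M=\oplus_\zeta M_\zeta$ into eigenspaces, where $\zeta$ runs over the $r$-th roots of unity in $W(k)$. We have $FM_\zeta\subset M_{\zeta^p}$. If $r$ divides $p-1$, then every $M_\zeta$ is a \Die submodule.

\begin{lemma}\label{small_adm}
Let $\ell\in\{3,5\}$ be different from $p$. If some supersingular abelian variety of dimension $(\ell-1)/2$ has a rigid automorphism of order $\ell$, then $\ell$ is admissible.
\end{lemma}
\begin{proof}
Otherwise $p\equiv 1\pmod\ell$, and the \Die module is a sum of submodules of rank one. Their slopes are integers, which is a contradiction.
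\end{proof}

\subsection{Invariants of abelian groups}
The next lemma is a well-known relative form of the Fischer theorem.

\begin{lemma}\label{Fischer}
Let a tame abelian group $G$ act by $k$-automorphisms on a purely transcendental extension $L(w_1,\dots,w_r)$ of a field $L\supset k$. Assume that $G$ preserves $L$ and each of the lines $kw_j$. Then $L(w_1,\dots,w_r)^G$ is purely transcendental over $L^G$.
\end{lemma}
\begin{proof}
Let $G_0$ be the kernel of the action on $L$. The field of $G_0$-invariants is $L(u_1,\dots,u_r)$, where the $u_j$ form a basis of the group of $G_0$-invariant Laurent monomials in $w_1,\dots,w_r$. The group $G/G_0$ acts on $u_j$ by a character. By Hilbert's Theorem 90, it acts by the same character on some $f_j\in L^*$. Thus the field of $G$-invariants is $L^G(u_1/f_1,\dots,u_r/f_r)$.
\end{proof}

\section{Rigid actions on supersingular abelian varieties}\label{rigid_sec}
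Fix an admissible prime $\ell$, a power $q>1$ of $p$ such that $\ell$ divides $q+1$, and a primitive $\ell$-th root of unity $\zeta\in k$. Let $H=\langle h\rangle$ be a group of order $\ell$. It acts on the smooth irreducible affine curve
\[C:\quad x^q+x=y^\ell\]
by the formula $h(x,y)=(x,\zeta y)$.

\begin{prop}\label{domination}
Let $h$ act rigidly on a supersingular abelian variety $B$. Then for some $s\geq1$ there is a dominant morphism $\phi:C^s\to B$ that is equivariant for the diagonal action of $H$.
\end{prop}
\begin{proof}
Let $J$ be the Jacobian of the smooth completion of $C$. Its dimension is $(q-1)(\ell-1)/2>0$. The curve $C$ is dominated by the Hermitian curve $x^q+x=w^{q+1}$, which attains the Weil bound over $\FF_{q^2}$; therefore, $J$ is supersingular. Since $C/H$ is rational, $h$ is rigid on $J$. The Abel--Jacobi map based at the fixed point $(0,0)$ gives a dominant equivariant morphism $C^{\dim J}\to J$. It remains to find an equivariant surjection from a power of $J$ to $B$.

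Choose a prime $\lambda\neq p$. The natural map
\[\Hom(J,B)\otimes\QQ_\lambda\to\Hom(V_\lambda(J),V_\lambda(B))\]
is injective~\cite[\S19, Theorem 3]{Mum}. Since $J$ and $B$ are supersingular, both sides have dimension $4\dim J\dim B$, and the map is bijective. Taking invariants, we obtain
\[\Hom_H(J,B)\otimes\QQ_\lambda\cong\Hom_H(V_\lambda(J),V_\lambda(B)).\]
Both Tate modules are free over $\QQ(\zeta_\ell)\otimes\QQ_\lambda$, and $V_\lambda(J)\neq0$. Hence $V_\lambda(B)$ is spanned by the images of equivariant linear maps from $V_\lambda(J)$. It follows that a basis $\phi_1,\dots,\phi_r$ of $\Hom_H(J,B)$ defines a homomorphism $J^r\to B$ that is surjective on rational Tate modules, and thus surjective.
\end{proof}

\begin{corollary}\label{induced}
Let $G$ be a finite abelian group containing $H$. Assume that $G$ acts on a supersingular abelian variety $B$, and that $h$ is rigid. Then for some $m\geq 1$ there are an action of $G$ on $Z=C^m$ and a dominant equivariant morphism $Z\to B$ with the following properties.
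\begin{enumerate}
\item There is a free action of $G/H$ on $\{1,\dots,m\}$ such that the coordinates on $Z$ satisfy $g^*x_i=x_{g(i)}$ and $g^*y_i\in\mu_\ell\cdot y_{g(i)}$ for all $g\in G$.
\item We have $h^*y_i=\zeta y_i$ for all $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\phi:C^s\to B$ from Proposition~\ref{domination}. Let $Z$ be the variety of maps $f:G\to C^s$ such that $f(h\gamma)=hf(\gamma)$ for all $\gamma\in G$. The group $G$ acts on $Z$ by the rule $(gf)(\gamma)=f(\gamma g)$. A choice of coset representatives identifies $Z$ with $C^m$, where $m=s[G:H]$, and properties (1) and (2) are immediate. Put
\[\Phi(f)=\sum_{\gamma\in G/H}\gamma^{-1}\phi(f(\gamma)).\]
Since $\phi$ is $H$-equivariant, each term depends only on the coset of $\gamma$, and $\Phi(gf)=g\Phi(f)$. The terms depend on disjoint sets of coordinates, and each of them is dominant. Therefore, $\Phi$ is dominant.
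\end{proof}

\section{Unirational quotients}\label{quot_sec}
In this section we prove Theorem~\ref{key}. The use of a family of curves that becomes rational after an inseparable base change goes back to Shioda's parametrization of Fermat surfaces~\cite{Sh74}. In our situation the curves are algebraic groups, and the group law is preserved by $G$. Because of this, the fibration descends to the quotient, whatever the action on $Y$ is.

\begin{proof}[Proof of Theorem~\ref{key}]
We may assume that $B\neq 0$. Let $\ell$ be the order of $h$, let $H=\langle h\rangle$, and let $Z=C^m$ be the variety from Corollary~\ref{induced}. Put $R=k(Z\times Y)$. It is enough to embed $R^G$ in a finitely generated purely transcendental extension of $k$.

The functions $y_1,\dots,y_m$ are algebraically independent over $k(Y)$. Consider the $G$-stable subfield
\[L=k(Y)(y_2/y_1,\dots,y_m/y_1)\]
of $R$, and put $K=L^G$. The element $h$ acts trivially on $L$. Conversely, an element of $G$ that acts trivially on $L$ is a scalar on the $k$-span of the $y_i$. It fixes every index $i$, and so belongs to $H$. Thus $L/K$ is a Galois extension with group $G/H$.

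Since $G$ is tame and abelian, the span of the $y_i$ has a basis $v_1,\dots,v_m$ of eigenvectors, and $L=k(Y)(v_2/v_1,\dots,v_m/v_1)$. According to Lemma~\ref{Fischer}, the field $K$ is purely transcendental over $k(Y)^G$. By the assumption on $Y/G$, there is an embedding
\begin{equation}\label{base}
K\subset k(t_1,\dots,t_N).
\end{equation}

Put $z=y_1^\ell$ and $a_i=(y_i/y_1)^\ell\in L$. We have $R=L(y_1,x_1,\dots,x_m)$; therefore,
\[R^H=L(z,x_1,\dots,x_m).\]
These generators satisfy the equations
\begin{equation}\label{additive}
x_i^q+x_i=a_iz,\qquad i=1,\dots,m.
\end{equation}
The equations are additive, so they define a closed subgroup scheme $U$ of $\Ga^{m+1}$ over $L$. The projection of $U$ to the $z$-line is finite and \'etale of degree $q^m$. On the other hand,
\[[R^H:L(z)]=[R:L(y_1)]=q^m.\]
It follows that $U$ is a smooth connected group of dimension one with function field $R^H$.

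The group $G/H$ acts semilinearly on the $L$-span of $z,x_1,\dots,x_m$: an element $g$ sends $x_i$ to $x_{g(i)}$ and $z$ to $a_{g(1)}z$. This action permutes the equations~\eqref{additive} and respects the group law. By Galois descent, $U\cong U_0\otimes_KL$, where $U_0$ is a smooth connected unipotent group of dimension one over $K$, and
\[K(U_0)=(R^H)^{G/H}=R^G.\]

Over a perfect field, every smooth connected unipotent group of dimension one is isomorphic to $\Ga$~\cite[Theorem 10.9 and Corollary 15.5]{Borel}. Hence $U_0$ becomes isomorphic to $\Ga$ over a finite purely inseparable extension $K'$ of $K$. Choose $e$ such that $(K')^{p^e}\subset K$, and let $u$ be a coordinate on $\Ga$. Using~\eqref{base}, we get
\[R^G\subset K'(u)\subset k(t_1^{1/p^e},\dots,t_N^{1/p^e},u).\qedhere\]
\end{proof}

\begin{ex}
Let $p>2$, and let $f$ be a separable cubic polynomial. The quotient of the product of two copies of the curve $y^2=x^p+x$ and the curve $y^2=f(x)$ by the group of even sign changes is
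\[w^2=(x_1^p+x_1)(x_2^p+x_2)f(x_3).\]
Write $f(t^p)=f_1(t)^p$, and put $b=s^2/f_1(t)$. The method of the proof gives the following parametrization by $s,t,u$:
\[x_1=\frac{u^p+u}{b^p-b},\qquad x_2=u+bx_1,\qquad x_3=t^p,\qquad w=s^p(x_1^p+x_1).\]
Indeed, $x_2^p+x_2=b^p(x_1^p+x_1)$. If $p=3$, this threefold is itself birational to a Cynk--Hulek variety.
\end{ex}

\begin{corollary}\label{abelian}
Let a finite abelian group $G$ act on a supersingular abelian variety $A$. If $A^G$ is finite, and all prime divisors of the order of $G$ are admissible, then $A/G$ is unirational.
\end{corollary}
\begin{proof}
We use induction on the order of $G$. If $G$ is trivial, then $A=0$. Otherwise, choose $h\in G$ of prime order, and put $B=A_h$ and $Y=(A^h)^\circ$. The induction hypothesis for $G/\langle h\rangle$ shows that $Y/G$ is unirational. Now apply Theorem~\ref{key} and Lemma~\ref{split}.
\end{proof}

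\section{Slopes of uniruled quotients}\label{slope_sec}
In this section $A$ is an abelian variety of dimension $n\geq 2$, and $G$ is a tame group that acts on $A$ and acts trivially on $H^0(A,\Omega_A^n)$. We write $H^i(-)$ for crystalline cohomology tensored with $\QQ$.

\begin{lemma}\label{Witt}
The group $G$ acts trivially on the part of $H^n(A)$ with slopes less than $1$, and this part is isomorphic to $H^n(A/G,W\OO)\otimes\QQ$. It vanishes if and only if $\nu(A)\geq 1$.
\end{lemma}
\begin{proof}
By~\cite[II.3.5]{Il}, the part in question is $H^n(A,W\OO_A)\otimes\QQ$. By Serre duality, $G$ acts trivially on $H^n(A,\OO_A)$. The group $H^n(A,W_m\OO_A)$ is a successive extension of quotients of $H^n(A,\OO_A)$. Since $G$ is tame, it acts trivially on this group, and
\[H^n(A/G,W_m\OO)=H^n(A,W_m\OO_A)^G=H^n(A,W_m\OO_A).\]
The first assertion follows by passing to the limit. Finally, the smallest slope of $H^n(A)=\wedge^nH^1(A)$ is $\nu(A)$.
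\end{proof}

\begin{rem}\label{polygons}
If $A$ is a product of elliptic curves, exactly $s$ of which are supersingular, then $\nu(A)=s/2$. If $A$ is a threefold of $p$-rank $3$, $2$, or $1$, then $\nu(A)$ is $0$, $1/2$, or $1$ respectively. If $A$ is a threefold of $p$-rank $0$, then $\nu(A)$ is $1$ or $3/2$.
\end{rem}

The next statement is a version of the result of Hirokado~\cite{Hi} for the singular variety $A/G$. We prove it by the method of Bloch and Srinivas~\cite{BS}, which needs no resolution of singularities.

\begin{prop}\label{obstruction}
If $A/G$ is uniruled, then $\nu(A)\geq 1$.
\end{prop}
\begin{proof}
Let $D\subset A$ be the preimage of an effective ample divisor on $A/G$. Every point of $A/G$ lies on a rational curve~\cite[IV.1.4]{Ko}, and this curve meets the ample divisor. Moreover, $\CH_0(A/G)_\QQ=\CH_0(A)_\QQ^G$ by~\cite[Example 1.7.6]{Fu}. Therefore, for every point $a$ of $A$ the class $\sum_g[ga]$ comes from $\CH_0(D)_\QQ$. This remains true over every algebraically closed extension of $k$. Applying it to the generic point, we obtain in $\CH^n(A\times A)_\QQ$ a decomposition
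\[\sum_{g\in G}\Gamma_g=\Gamma'+\Gamma'',\]
where $\Gamma_g$ is the graph of $g$, the cycle $\Gamma'$ is supported on $A\times D$, and $\Gamma''$ is supported on $D''\times A$ for some divisor $D''$.

Choose smooth projective alterations of the components of $D$ and $D''$~\cite{dJ}, and let $\widetilde D$ be their disjoint union. With rational coefficients, the cycles $\Gamma'$ and $\Gamma''$ lift to $A\times\widetilde D$ and $\widetilde D\times A$. Thus the projector of $H^n(A)$ onto $H^n(A)^G$ factors, as a map of isocrystals, through
\[H^n(\widetilde D)\oplus H^{n-2}(\widetilde D)(-1).\]
The slopes of $H^{n-2}(\widetilde D)$ lie in $[0,n-2]$, and $\dim\widetilde D=n-1$. By Poincar\'e duality, the slopes of both summands are at least $1$. The same is then true for $H^n(A)^G$, and we conclude by Lemma~\ref{Witt}.
\end{proof}

\section{Cynk--Hulek varieties}\label{CH_sec}
Let $A=E_1\times\dots\times E_n$ and $G=G_{n,\ell}$ be as in the introduction. Cynk and Hulek resolve $A/G$ over $\CC$ by induction on $n$~\cite{CH}. Since we need all characteristics $p\neq\ell$, we include a short toric construction.

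\begin{prop}\label{resolution}
There is a projective crepant resolution $\pi:X\to A/G$ with $R\pi_*\OO_X=\OO_{A/G}$. The variety $X$ is a Calabi--Yau variety.
\end{prop}
\begin{proof}
The group $\mu_\ell$ acts by the same character on the tangent spaces at all its fixed points on $E_i$. Hence, locally on $E_i/\mu_\ell\cong\PP^1$, the curve $E_i$ is given by an equation $w_i^\ell=t_i$, where $w_i$ generates the eigensheaf for the tautological character and $t_i$ has at most simple zeros. Multiplying $w_i$ by a unit, we may assume that $t_i$ is an \'etale map to $\Aff^1$. Thus, locally on $(\PP^1)^n$, the variety $A/G$ is an \'etale pullback of the toric variety
\[Q=\Aff^n/G=\{w^\ell=t_1\cdots t_n\}.\]
The variety $Q$ corresponds to the cone over the $\ell$-th dilation of a unimodular simplex. This dilation has a regular unimodular triangulation~\cite[Chapter III, \S2]{KKMS}. We obtain a crepant toric resolution of $Q$, which is the blow up of a monomial ideal. Two choices of $w_i$ differ by a unit, so the pullbacks of this ideal glue to an ideal sheaf on $A/G$. Let $X$ be its blow up. The equality $R\pi_*\OO_X=\OO_{A/G}$ holds because it holds for toric resolutions.

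The group $G$ acts freely in codimension one and preserves a volume form on $A$; therefore, the canonical bundle of $X$ is trivial. Finally,
\[H^i(X,\OO_X)=\bigl(\wedge^iH^1(A,\OO_A)\bigr)^G.\]
This space is zero for $0<i<n$, since the product of a non-empty proper subset of the coordinate characters of $\mu_\ell^n$ is non-trivial on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Clearly, (1) implies (2). According to Proposition~\ref{obstruction} and Remark~\ref{polygons}, (2) implies (4). From $R\pi_*\OO_X=\OO_{A/G}$ we get $R\pi_*W_m\OO_X=W_m\OO_{A/G}$ by induction on $m$. Hence (3) and (4) are equivalent by Lemma~\ref{Witt}.

Assume (4), and let $E_1$ and $E_2$ be supersingular. The prime $\ell$ is admissible: this is clear for $\ell=2$, and follows from Lemma~\ref{small_adm} for $\ell=3$. Put
\[B=E_1\times E_2,\qquad Y=E_3\times\dots\times E_n,\qquad h=(\zeta,\zeta^{-1},1,\dots,1),\]
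where $\zeta$ generates $\mu_\ell$. Then $h$ is rigid on $B$ and trivial on $Y$. The projection of $G$ to the last $n-2$ factors of $\mu_\ell^n$ is surjective, so $Y/G\cong(\PP^1)^{n-2}$. Theorem~\ref{key} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{existence}]
If $p>2$, take $\ell=2$ and $n$ copies of any supersingular elliptic curve. If $p=2$, take $\ell=3$ and $n$ copies of the supersingular curve $y^2+y=x^3$.
\end{proof}

\begin{rem}
Theorem~\ref{key} gives much larger families as well. Let $p>2$, let $E_1$ and $E_2$ be supersingular, and let $Y$ be the double cover of $\PP^m$ branched along any smooth hypersurface of degree $2d$. Then $(E_1\times E_2\times Y)/G_{3,2}$ is unirational. It is a double cover of $\PP^1\times\PP^1\times\PP^m$ branched along a divisor of type $(4,4,2d)$, and the construction of Proposition~\ref{resolution} gives a crepant resolution. This resolution is a Calabi--Yau variety if $d=m+1$, and has Kodaira dimension $m$ if $d>m+1$.
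\end{rem}

\section{Quotients of abelian threefolds}\label{three_sec}
Let $A$ and $G$ be as in Theorem~\ref{main2}, and put $T=T(A)$. Then $G$ is a subgroup of $\SL(T)$, and $T^G=0$. For $g\neq 1$ the space $T^g$ has dimension at most one. Until the proof of Theorem~\ref{main2} we assume that the $p$-rank of $A$ is at most $1$.

\begin{prop}\label{dichotomy}
Either $A/G$ is unirational, or $G\cong S_3$ and the surface $A_r$ is supersingular for an element $r\in G$ of order $3$.
\end{prop}

We begin with two situations in which Theorem~\ref{key} applies.

\begin{lemma}\label{no_fixed}
If $T^h=0$ for some $h\in G$ of prime order $\ell$, then $A/G$ is unirational.
\end{lemma}
\begin{proof}
The element $h$ is rigid, so $\ell-1$ divides $6$. Since $\det h=1$, we have $\ell\in\{3,7\}$. Fix a primitive $\ell$-th root of unity $\zeta$, and write $M=M(A)=\oplus_jM_j$, where $j\in\FF_\ell^*$ and $h$ acts on $M_j$ as $\zeta^j$. Each $M_j$ has rank $6/(\ell-1)$.

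The three exponents of $h$ on $M/FM$ are non-zero, and their sum is zero. If $\ell=3$, they are equal. If $\ell=7$, they are distinct, and form the set $\{1,2,4\}$ or $\{3,5,6\}$. In both cases the set of exponents is a coset of the squares in $\FF_\ell^*$. Let $M'$ be the sum of the $M_j$ over this coset, and let $M''$ be the sum over the other coset. Both have rank $3$; therefore, $FM=pM'\oplus M''$.

If $p$ is a square modulo $\ell$, then $FM''=M''$, and $A$ is ordinary, contrary to our assumption. Thus $p$ is not a square. Then $p^{(\ell-1)/2}\equiv-1\pmod\ell$, and $\ell$ is admissible. Moreover, $FM'=M''$ and $FM''=pM'$, so $F^2M=pM$, and $A$ is supersingular. By Theorem~\ref{key}, the variety $A/\langle h\rangle$ is unirational, and it dominates $A/G$.
\end{proof}

\begin{lemma}\label{pair}
Let $h\in G$ be an element of prime order $\ell$ such that $A_h$ is a supersingular surface. Assume that some $g\in G$ commutes with $h$ and acts non-trivially on the line $T^h$. Then $A/G$ is unirational.
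\end{lemma}
\begin{proof}
Put $B=A_h$ and $Y=(A^h)^\circ$. The abelian group $G'=\langle g,h\rangle$ acts non-trivially on the elliptic curve $Y$, so $Y/G'\cong\PP^1$. If $\ell$ is admissible, the lemma follows from Theorem~\ref{key} and Lemma~\ref{split}.

Since $h$ is rigid on $B$, we have $\ell\in\{2,3,5\}$. The prime $\ell$ is admissible if it is $2$, and, by Lemma~\ref{small_adm}, if it is $5$. Assume that $\ell=3$. Replacing $g$ by a suitable power, we may assume that its order is a power of a prime. This prime is $2$ or $3$, because $g$ acts non-trivially on $Y$. The group $G'$ acts faithfully on $T(B)$, and the determinant of $g$ on $T(B)$ is not $1$.

Suppose that the order of $g$ is even, and let $j$ be the involution in $\langle g\rangle$. If $j=-1$ on $T(B)$, then $A_j=B$ and $T^j=T^h$, and we replace $h$ by $j$. Otherwise, $T(B)^j$ is a line. Now suppose that the order of $g$ is a power of $3$. An abelian surface has no automorphisms of order $9$, so $g^3=1$. The eigenvalues of $h$ on $T(B)$ are the two primitive cube roots of unity. Hence there is an element $j=gh^i$ such that $T(B)^j$ is a line.

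In both remaining cases $(B^j)^\circ$ is a supersingular elliptic curve on which $h$ acts rigidly. By Lemma~\ref{small_adm}, the prime $3$ is admissible.
\end{proof}

\begin{lemma}\label{dihedral}
If $G$ is dihedral of order $2m$, where $m\geq 3$ is odd, then $m=3$, and $A_r$ is a supersingular surface for an element $r$ of order $3$.
\end{lemma}
\begin{proof}
Let $r\in G$ have order $m$, and let $s\in G$ be an involution. Since $r$ is conjugate to $r^{-1}$, its eigenvalues on $T$ are $1,\zeta,\zeta^{-1}$, where $\zeta$ has order $m$. Thus $B=A_r$ is a surface, and every non-trivial power of $r$ has finitely many fixed points on it. It follows that $r$ generates a field $\QQ(\zeta_m)$ in $\End(B)\otimes\QQ$.

The involution $s$ interchanges the eigenlines of $r$ in $T(B)$, so $E=(B^s)^\circ$ is an elliptic curve. It is preserved by $r+r^{-1}$. The only totally real subfield of $\End(E)\otimes\QQ$ is $\QQ$; therefore, $m=3$. The curves $E$ and $rE$ are different, so $B$ is isogenous to $E^2$. As the $p$-rank of $B$ is at most $1$, the curve $E$ is supersingular.
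\end{proof}

\begin{proof}[Proof of Proposition~\ref{dichotomy}]
Assume that $A/G$ is not unirational. By Lemma~\ref{dihedral}, it is enough to show that $G$ is dihedral of order $2m$ with odd $m\geq 3$. By Lemma~\ref{no_fixed}, the variety $A_h$ is a surface for every $h\in G$ of prime order.

First, let the $p$-rank of $A$ be $0$. Then all these surfaces are supersingular. If $T^g=0$ for some $g\in G$, then Lemma~\ref{pair} applies to $g$ and a power of $g$ of prime order. If $G$ contains $(\ZZ/2\ZZ)^2$, this subgroup consists of all diagonal sign changes of determinant $1$ in a suitable basis, and Lemma~\ref{pair} applies to two of its involutions. Thus $G$ does not contain $(\ZZ/2\ZZ)^2$, and the eigenvalues of every element of $G$ have the form $1,\alpha,\alpha^{-1}$.

Since $G$ is tame, the Brauer character of $T$ is the character of a faithful complex representation. This representation is self-dual, has determinant $1$, and has no invariants. It has no two-dimensional summand that carries an invariant symplectic form, because the complementary summand would be trivial. Hence it is orthogonal, and $G$ is a non-cyclic finite subgroup of $\SO_3(\RR)$. The only such groups that do not contain $(\ZZ/2\ZZ)^2$ are the dihedral groups of order $2m$ with odd $m\geq 3$.

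Now let the $p$-rank of $A$ be $1$. Then $A$ contains a unique subgroup scheme isomorphic to $\mu_p$. Let $T_\mu\subset T$ be its tangent line. The group $G$ acts on $T_\mu$ by a non-trivial character
\[\psi:G\to\Aut(\mu_p)=\FF_p^*,\]
and the determinant of $T/T_\mu$ is $\psi^{-1}$. The kernel $N$ of $\psi$ embeds in $\SL(T/T_\mu)$. If $h\in N$ is non-trivial, then $T^h=T_\mu$, and the elliptic curve $(A^h)^\circ$ contains $\mu_p$. This curve is ordinary, so $A_h$ is a supersingular surface. According to Lemma~\ref{pair},
\begin{equation}\label{no_commuting}
\text{no element of $G\setminus N$ commutes with a non-trivial element of $N$.}
\end{equation}

Let $g\in G\setminus N$. By~\eqref{no_commuting}, the character $\psi$ is injective on $\langle g\rangle$, and the order of $g$ divides $p-1$. Let $M$ be the local-local summand of $M(A)$. It has rank $4$ and slope $1/2$, and $M/FM$ is dual to $T/T_\mu$. The eigenspaces $M_\zeta$ of $g$ are \Die modules of slope $1/2$, so the dimension of $M_\zeta/FM_\zeta$ is half the rank of $M_\zeta$. A $G$-invariant polarization of $A$ shows that $M_\zeta$ and $M_{\zeta^{-1}}$ have equal ranks. It follows that the determinant of $g$ on $T/T_\mu$ is $\pm1$. Therefore, $\psi(g)=-1$, and $g$ is an involution.

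We see that $N$ has index $2$, and all elements of $G\setminus N$ are involutions. Hence they act on $N$ by inversion, and $N$ is abelian. A tame abelian subgroup of $\SL_2(k)$ is cyclic. The order of $N$ is odd by~\eqref{no_commuting}, and it is greater than $1$ because $T^G=0$. Thus $G$ is dihedral of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $A/G$ is uniruled, then the $p$-rank of $A$ is at most $1$ by Proposition~\ref{obstruction} and Remark~\ref{polygons}. In view of Proposition~\ref{dichotomy}, it remains to show that $A/G$ is uniruled when $G\cong S_3$ and $B=A_r$ is supersingular. In this case $p\geq5$.

The automorphism $r$ is rigid on $B$ and has determinant $1$ on $T(B)$. Therefore, $B/\langle r\rangle$ has nine singular points of type $A_2$, and its minimal resolution $S$ is a $K3$ surface; see~\cite[Theorem 2.4]{Ka} and~\cite[Proposition 5.1]{Ry}. The group $\NS(B)$ has rank $6$, and its invariant part has rank $4$. Hence $\NS(S)$ has rank $22$. The exceptional curves span a sublattice of rank $18$ with discriminant prime to $p$, so the Artin invariant of $S$ is at most $2$. Such a surface is the Kummer surface of a supersingular abelian surface~\cite[Theorem 7.10]{Og}, and it is unirational by Theorem~\ref{Shioda}. By Lemma~\ref{split}, there is a dominant generically finite map $S\times(A^r)^\circ\to A/G$. Thus $A/G$ is uniruled.
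\end{proof}

The group $S_3$ has no abelian subgroup without invariant vectors in $T$, so Theorem~\ref{key} does not reach this case.

\begin{question}
Let $G\cong S_3$ in Theorem~\ref{main2}, and let the $p$-rank of $A$ be at most $1$. Is $A/G$ unirational?
\end{question}

\end{document}
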